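\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\OG}{\operatorname{OG}}
\newcommand{\IG}{\operatorname{IG}}
\newcommand{\im}{\operatorname{im}}
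\newcommand{\rad}{\operatorname{rad}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\form}{\langle\cdot,\cdot\rangle}

\title[Spaltenstein Varieties as Products of Grassmannians]{Spaltenstein Varieties of Pseudo-Polarizations as Products of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
X.~Wen and Y.~Wen showed that, in types B, C, and D, the reduced Spaltenstein variety of a pseudo-polarization is an iterated fibration in orthogonal and isotropic Grassmannians. We give a short proof that treats the three types together and needs no classification of Richardson orbits or of their polarizations. It also shows that the variety is a product of such Grassmannians. The seesaw identity and the equality of $E$-polynomials for Springer dual special orbits follow by comparing factors.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex special orthogonal or symplectic group, with Lie algebra $\g$. For a parabolic subgroup $P\subset G$, the image of the generalized Springer map
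\[
    \mu_P: T^*(G/P)\longrightarrow \g
\]
is the closure of one nilpotent orbit $\bO_P$. Such an orbit is called \emph{Richardson}, with \emph{polarization} $P$, and the fibers of $\mu_P$ are the \emph{Spaltenstein varieties}.

Over $\bO_P$ these fibers are finite, and Hesselink \cite{He78} counted their points. Over smaller orbits they can be singular and can have components of different dimensions \cite[\S~11.6]{Spa82}. Li \cite{Li20} proved pure dimensionality under a parity hypothesis on the Jordan type. X.~Wen and Y.~Wen \cite{WW26} allow every Jordan type and restrict the parabolic subgroup instead.

\begin{definition}[\cite{WW26}]
Let $e\in\g$ be nilpotent, with orbit $\bO_e$. A parabolic subgroup $P$ is a \emph{pseudo-polarization} of $\bO_e$ if $\bO_P$ is minimal, for the closure order, among the Richardson orbits whose closure contains $e$.
\end{definition}

Their main theorem \cite[Theorem~1.2]{WW26} is the second assertion below. We obtain it from the first, which is slightly stronger.

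\begin{theorem}[Theorem~\ref{thm.main}]\label{thm.intro}
Let $\bO_e$ be any nilpotent orbit of type B, C, or D, and let $P$ be any pseudo-polarization of it. Then $\mu_P^{-1}(e)^{\red}$ is isomorphic to a product of Grassmannians of maximal isotropic subspaces in orthogonal and symplectic spaces. In particular, it is an iterated fibration in orthogonal and isotropic Grassmannians, and it is smooth and of pure dimension.
\end{theorem}

The proof in \cite{WW26} cuts partitions into blocks and classifies the minimal Richardson orbits in each type. It then uses the description of their polarizations in \cite{FRW24} and computes the fiber in a Jordan basis. Our proof needs neither the blocks nor these classifications. It rests on the two forms
\[
    \langle v,w\rangle \qquad\text{and}\qquad \omega(v,w)=\langle v,ew\rangle
\]
on the standard representation. If $U$ is the largest isotropic member of a flag in $\mu_P^{-1}(e)$, then $U^\perp$ is isotropic for $\omega$. Each form therefore gives an upper bound for $\dim(U\cap\ker e^i)$. Minimality of $\bO_P$ forces the first bound to be attained for $i\le s$ and the second for $i\ge s$, for some integer $s$. One of the two forms is alternating, and this lets us recover $U$ from $U\cap \ker e^s$ and $U^\perp\cap\im e^s$. These two subspaces vary independently, each in a product of Grassmannians.

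Two ideas are retained from \cite[\S~4]{WW26}: a flag is replaced by its largest isotropic member, and that member is parametrized by isotropic subspaces in the middle of the Jordan blocks. For the case $e\in\bO_P$, see also \cite{He78,WWW24}. The forms $\langle v,e^jw\rangle$ are classical \cite{SS70}, and the passage from $\form$ to $\omega$ underlies the column removal of Kraft and Procesi \cite{KP82}. No result of \cite{WW26} is used in the proof. The results on nilpotent orbits that we quote for Theorem~\ref{thm.intro} are the Jacobson--Morozov theorem and the textbook facts (F1)--(F3) below.

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec.prelim} fixes notation. Section~\ref{sec.levi} produces the integer $s$, and Section~\ref{sec.geometry} proves Theorem~\ref{thm.intro}. As an application, Section~\ref{sec.duality} recovers the duality theorem \cite[Theorem~1.3]{WW26}.

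\section{Preliminaries on nilpotent orbits and flags}\label{sec.prelim}

Let $V=\CC^N$ carry a nondegenerate form with $\langle v,w\rangle=\eps\langle w,v\rangle$. We take $G=\SO(V)$ if $\eps=1$ and $G=\Sp(V)$ if $\eps=-1$. The symbol $\perp$ refers to this form.

If a complex vector space $E$ has a symmetric or alternating form with radical $\rad E$, then every maximal isotropic subspace contains $\rad E$ and has dimension
\begin{equation}\label{eq.maxiso}
    \big\lfloor \tfrac12(\dim E+\dim\rad E)\big\rfloor .
\end{equation}
For a nondegenerate form in dimension $n$, we denote the variety of these subspaces by
\[
    \Gamma_{1}(n)=\OG(\lfloor n/2\rfloor,n)\quad\text{(symmetric)},\qquad
    \Gamma_{-1}(n)=\IG(n/2,n)\quad\text{(alternating)}.
\]
These varieties are smooth and projective. They are connected, except that $\Gamma_1(2r)$ with $r\geq1$ consists of two copies of $\Gamma_1(2r-1)$. Two subspaces lie in the same copy exactly when their intersection has even codimension in them.

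A \emph{Levi type} is a pair $(\bp;q)$, where $\bp=[p_1\ge p_2\ge\cdots]$ is a partition of some $m$ and $q=N-2m\ge0$. We pad partitions with zeros and put
\[
    u_i=p_1+\dots+p_i\qquad(i\ge0).
\]
Each parabolic subgroup $P$ is the stabilizer of an isotropic flag $0=F_0\subset F_1\subset\dots\subset F_r$. We say that $P$ has type $(\bp;q)$ if the numbers $\dim F_j/F_{j-1}$ are the parts of $\bp$, in any order. Given a nilpotent $e\in\g$, let $\bF$ be the reduced variety of all isotropic flags with these dimensions such that
\begin{equation}\label{eq.flags}
    eF_j\subset F_{j-1}\quad(1\le j\le r),\qquad eF_r^\perp\subset F_r .
\end{equation}
Then $\mu_P^{-1}(e)^{\red}=\bF$ unless $(\eps,q)=(1,0)$. In that case $\mu_P^{-1}(e)^{\red}$ is the part of $\bF$ where $F_r$ lies in a prescribed component of $\Gamma_1(N)$.

Partitions are ordered by dominance, which transposition reverses. Let $\cP_\eps(N)$ be the set of Jordan types of nilpotent elements of $\g$. We write
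\[
    \pi(\bp;q)=2\bp^t+[1^q],\qquad \ell(\bp;q)=\sum_i p_i^2+\tfrac12 q(q-\eps).
\]
Thus $\pi(\bp;q)$ has columns of lengths $q,p_1,p_1,p_2,p_2,\dots$, and $\ell(\bp;q)$ is the dimension of a Levi factor of $P$. We use the following facts.

\begin{itemize}
\item[(F1)] One nilpotent orbit lies in the boundary of another if and only if its partition is strictly smaller. Orbits with the same partition are conjugate under the full isometry group of $V$. See \cite[\S~5.1 and Theorem~6.2.5]{CM93}.

\item[(F2)] If $P$ has type $(\bp;q)$, then $\dim\bO_P=\dim G-\ell(\bp;q)$, and the partition $\bd_P$ of $\bO_P$ is the largest element of $\cP_\eps(N)$ dominated by $\pi(\bp;q)$. See \cite[\S\S~7.1--7.3]{CM93}.\footnote{We allow $(\eps,q)=(1,2)$, which is often excluded because $P$ then also has type $(\bp\cup[1];0)$. Both types give the same answer in (F2). They have the same $\ell$, and the partial sums of $2\bp^t+[1,1]$ and $2\bp^t+[2]$ differ only in the first place. An orthogonal partition dominated by $2\bp^t+[2]$ cannot have the same first part, since that part is even and would have to occur twice.}

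\item[(F3)] Let $x$ be a nilpotent endomorphism of an $m$-dimensional space $U$. Consider flags $0=F_0\subset\dots\subset F_r=U$ with $xF_j\subset F_{j-1}$, whose steps are the parts of $\bp$ in a fixed order. If one exists, then $\dim\ker x^i\ge u_i$ for all $i$. If $\dim\ker x^i=u_i$ for all $i$, then exactly one exists. This is the Springer resolution in type A; see \cite[Theorems~7.1.1 and~7.2.3]{CM93}, where uniqueness follows because centralizers in $\operatorname{GL}(U)$ are connected.
\end{itemize}

From now on we fix a nilpotent element $e\in\g$, with partition $\bd$, and set
\[
    K_i=\ker e^i,\qquad I_i=\im e^i=K_i^\perp,\qquad k_i=\dim K_i,\qquad c_i=k_i-k_{i-1}.
\]
The numbers $c_1\ge c_2\ge\cdots$ are the column lengths of $\bd$.

\section{Levi types of pseudo-polarizations}\label{sec.levi}

For a Levi type $(\bp;q)$ and $i\ge0$, put
\[
    a_i=\Big\lfloor\frac{k_{2i}}2\Big\rfloor,\qquad b_i=\Big\lfloor\frac{k_{2i+1}-q}2\Big\rfloor .
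\]
Since $2c_{j-1}\ge k_j-k_{j-2}\ge 2c_j$, we have
\[
    c_{2i-1}\ \ge\ a_i-a_{i-1}\ \ge\ c_{2i}\ \ge\ b_i-b_{i-1}\ \ge\ c_{2i+1}\qquad(i\ge1).
\]
Hence $(a_i)$ and $(b_i)$ are nondecreasing and concave, and so is their minimum, while $(b_i-a_i)$ is nonincreasing. Also $a_0=0$, and for large $i$ we have $b_i=m$ and $a_i=m+\lfloor q/2\rfloor$.

\begin{lemma}\label{lem.criterion}
We have $\bd\le\pi(\bp;q)$ if and only if $u_i\le\min(a_i,b_i)$ for all $i\ge0$.
\end{lemma}
\begin{proof}
The first condition says that any $j$ columns of $\pi(\bp;q)$ have total length at most $k_j$. It is enough to test the initial segments of the two sequences $p_1,p_1,p_2,p_2,\dots$ and $q,p_1,p_1,p_2,p_2,\dots$. The segments that do not split a pair give $2u_i\le k_{2i}$ and $q+2u_i\le k_{2i+1}$, which is the second condition. The sum of any other segment is the mean of the two neighboring sums, so its inequality follows from the concavity of $(k_j)$.
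\end{proof}

The next proposition is the only place where minimality is used.

\begin{proposition}\label{prop.levi}
Let $P$ be a pseudo-polarization of $\bO_e$, of type $(\bp;q)$. Then $a_s=b_s$ for some $s\ge0$, and for every such $s$,
\begin{equation}\label{eq.levi}
    u_i=a_i\quad(i\le s),\qquad u_i=b_i\quad(i\ge s).
\end{equation}
\end{proposition}
\begin{proof}
By (F1) and (F2), $\bd\le\pi(\bp;q)$. Moreover, no Levi type $(\bp';q')$ satisfies
\begin{equation}\label{eq.better}
    \bd\le\pi(\bp';q')\le\pi(\bp;q)\qquad\text{and}\qquad \ell(\bp';q')>\ell(\bp;q).
\end{equation}
Indeed, for $P'$ of such a type, (F2) gives $\bd\le\bd_{P'}\le\bd_P$ and $\dim\bO_{P'}<\dim\bO_P$. If $\bd=\bd_{P'}$, conjugate $P'$ by an isometry so that $\bO_{P'}=\bO_e$. Then (F1) gives $e\in\overline{\bO}_{P'}\subsetneq\overline{\bO}_P$, contrary to minimality.

The numbers $\min(a_i,b_i)$ increase concavely from $0$ to $m$, so they are the partial sums of a partition $\bp'$ of $m$. By Lemma~\ref{lem.criterion}, $\bp'\ge\bp$ and $\bd\le\pi(\bp';q)\le\pi(\bp;q)$. The sum of the squares of the parts is strictly increasing for dominance, so $\bp'\neq\bp$ would give \eqref{eq.better}. Hence $u_i=\min(a_i,b_i)$ for all $i$. As $(b_i-a_i)$ is nonincreasing, \eqref{eq.levi} holds whenever $a_s=b_s$.

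Suppose that there is no such $s$. The sequence $(b_i-a_i)$ starts at $b_0\ge0$ and ends at $-\lfloor q/2\rfloor$. So $q\ge2$, and there is $t\ge1$ with $a_i<b_i$ for $i<t$ and $a_i>b_i$ for $i\ge t$. Put $q'=q\pm2$, with the upper sign if $q\ge p_t$ and the lower sign otherwise. This replaces $b_i$ by $b_i\mp1$, and
\[
    \min(a_i,b_i\mp1)=\begin{cases}u_i&\text{if } i<t,\\ u_i\mp1&\text{if } i\ge t.\end{cases}
\]
This sequence is again nondecreasing and concave. Thus replacing $p_t$ by $p_t\mp1$ gives a partition $\bp'$, and $\bd\le\pi(\bp';q')$ by Lemma~\ref{lem.criterion}. The three columns $p_t,p_t,q$ have become $p_t\mp1,p_t\mp1,q\pm2$. Two boxes have moved, each to a column at least as long as the one it left, so $\pi(\bp';q')\le\pi(\bp;q)$. Finally,
\[
    \ell(\bp';q')-\ell(\bp;q)=2|q-p_t|+3\mp\eps>0 .
\]
This is \eqref{eq.better}, a contradiction.
\end{proof}

The integer $s$ can be read off from $\bd$. The form $\langle v,e^jw\rangle$ has rank $N-k_j$, and it is alternating when $(-1)^j=-\eps$. So $k_{2s+1}-q$ is even if $\eps=1$, and $k_{2s}$ is even if $\eps=-1$. Therefore $a_s=b_s$ is equivalent to the following condition:
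\begin{equation}\label{eq.s}
    \text{the number $c_{2s+1}$ of parts of $\bd$ larger than $2s$ is $q$ or $q-\eps$.}
\end{equation}

\section{The structure of Spaltenstein varieties}\label{sec.geometry}

Fix a pseudo-polarization $P$ of $\bO_e$, of type $(\bp;q)$, and an integer $s\geq 0$ with $a_s=b_s$. The form $\omega(v,w)=\langle v,ew\rangle$ satisfies $\omega(v,w)=-\eps\,\omega(w,v)$. \emph{We always equip $K_i$ with $\form$ and $I_i$ with $\omega$.} Their radicals are
\begin{equation}\label{eq.rad}
    \rad K_i=I_i\cap K_i=e^iK_{2i},\qquad \rad I_i=I_i\cap K_{i+1}=e^iK_{2i+1}.
\end{equation}
Let $\bX$ be the set of subspaces $U\subset V$ such that
\begin{itemize}
\item[(X0)] $eU^\perp\subset U\subset U^\perp$, that is, $U$ is isotropic for $\form$ and $U^\perp$ is isotropic for $\omega$;
\item[(X1)] $U\cap K_i$ is maximal isotropic in $K_i$ for all $i\le s$;
\item[(X2)] $U^\perp\cap I_i$ is maximal isotropic in $I_i$ for all $i\ge s$.
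\end{itemize}

\begin{lemma}\label{lem.forget}
The map $F_\bullet\mapsto F_r$ is a bijection from $\bF$ onto $\bX$.
\end{lemma}
\begin{proof}
The radicals \eqref{eq.rad} have dimensions $k_{2i}-k_i$ and $k_{2i+1}-k_i$. By \eqref{eq.maxiso}, maximal isotropic subspaces have dimension $a_i$ in $K_i$, and $N-m-k_i+b_i$ in $I_i$. For any $U$ we have $U^\perp\cap I_i=(U+K_i)^\perp$, so
\begin{equation}\label{eq.dim}
    \dim(U^\perp\cap I_i)=N-\dim U-k_i+\dim(U\cap K_i).
\end{equation}
If $U$ satisfies (X0) and $\dim U=m$, it follows that
\begin{itemize}
\item $\dim(U\cap K_i)\le a_i$, with equality if and only if $U\cap K_i$ is maximal isotropic in $K_i$;
\item $\dim(U\cap K_i)\le b_i$, with equality if and only if $U^\perp\cap I_i$ is maximal isotropic in $I_i$.
\end{itemize}
For a flag in $\bF$, the space $U=F_r$ satisfies (X0), and $\dim(U\cap K_i)\ge u_i$ by (F3). By \eqref{eq.levi}, $U\in\bX$.

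Conversely, let $U\in\bX$. Since $a_s=b_s$, formula \eqref{eq.dim} with $i=s$ gives $\dim U=m$. Hence $\dim(U\cap K_i)=u_i$ for all $i$, by \eqref{eq.levi}. By (F3) applied to $e|_U$, exactly one flag in $\bF$ ends at $U$.
\end{proof}

To describe $\bX$, choose an $\mathfrak{sl}_2$-triple $\{e,h,f\}$ in $\g$, and let $V_n$ be the $n$-eigenspace of $h$. Then $eV_n\subset V_{n+2}$. The form $\form$ pairs $V_n$ only with $V_{-n}$, and $\omega$ pairs $V_n$ only with $V_{-2-n}$. All the spaces $K_i$ and $I_i$ are graded. Define the reduced projective varieties
\begin{align*}
    \bW&=\{W\subset K_s\cap V_0 \mid W\cap K_i\text{ is maximal isotropic in }K_i\cap V_0\text{ for all }i\le s\},\\
    \bW'&=\{W'\subset I_s\cap V_{-1} \mid W'\cap I_i\text{ is maximal isotropic in }I_i\cap V_{-1}\text{ for all }i\ge s\}.
\end{align*}

\begin{lemma}\label{lem.graded}
For a subspace $U\subset V$,
\begin{align*}
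    \text{(X1)}&\iff U\cap K_s=W\oplus(K_s\cap V_{>0})\ \text{ for some }W\in\bW,\\
    \text{(X2)}&\iff U^\perp\cap I_s=W'\oplus(I_s\cap V_{>-1})\ \text{ for some }W'\in\bW'.
\end{align*}
\end{lemma}
\begin{proof}
Take a Jordan basis of $h$-eigenvectors. Suppose that a basis vector has $x$ predecessors and $y$ successors in its string $v,ev,e^2v,\dots$. Then it has weight $x-y$; it lies in $I_i$ exactly when $i\le x$, and in $K_i$ exactly when $y<i$. By \eqref{eq.rad}, $\rad K_i$ is spanned by the basis vectors with $y<i\le x$, and $\rad I_i$ by those with $y\le i\le x$. Hence
\begin{equation}\label{eq.sum}
    \sum_{i\le s}\rad K_i=K_s\cap V_{>0},\qquad \sum_{i\ge s}\rad I_i=I_s\cap V_{>-1}.
\end{equation}

Let $(E,n)$ be $(K_i,0)$ or $(I_i,-1)$. A homogeneous vector of $E_{<n}$ that is orthogonal to $E_{>n}$ lies in $\rad E\subset E_{>n}$, so it is zero. Thus the orthogonal of $E_{>n}$ in $E$ is $E_{\ge n}$. The maximal isotropic subspaces of $E$ containing $E_{>n}$ are therefore exactly the spaces $L\oplus E_{>n}$ with $L$ maximal isotropic in $E_n$.

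Intersecting with $K_i$ or $I_i$, we obtain both implications from right to left. Conversely, maximal isotropic subspaces contain the radical. So by \eqref{eq.sum}, (X1) forces $U\supset K_s\cap V_{>0}$ and (X2) forces $U^\perp\supset I_s\cap V_{>-1}$, and the same description applies.
\end{proof}

\begin{proposition}\label{prop.X}
The map
\[
    (W,W')\longmapsto U_{W,W'}=W\oplus(V_1\cap W'^{\perp})\oplus V_{\ge2}
\]
is a closed embedding of $\bW\times\bW'$ in a Grassmannian of $V$, with image $\bX$.
\end{proposition}
\begin{proof}
The spaces $V_{-1}$ and $V_1$ are dual, and the direct sum map on Grassmannians of $V_0$ and $V_1$ is a closed embedding. So only the image needs to be found. For $U=U_{W,W'}$ we have
\[
    U^\perp=W'\oplus(V_0\cap W^\perp)\oplus V_{\ge1}.
\]
Since $W\subset W^\perp$ and $eW'\subset W'^\perp$, condition (X0) holds. Since $K_s\subset W'^\perp$ and $I_s\subset W^\perp$,
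\begin{equation}\label{eq.traces}
    U\cap K_s=W\oplus(K_s\cap V_{>0}),\qquad U^\perp\cap I_s=W'\oplus(I_s\cap V_{>-1}).
\end{equation}
So $U_{W,W'}\in\bX$ by Lemma~\ref{lem.graded}. By the same lemma, every $U\in\bX$ satisfies \eqref{eq.traces} for some $(W,W')$. It remains to show that $U\in\bX$ is determined by $Y=U\cap K_s$ and $Z=U^\perp\cap I_s$.

For an alternating form, a vector orthogonal to a maximal isotropic subspace belongs to it. If $\eps=-1$, we apply this to $Y\subset K_s$. As $Z^\perp=U+K_s$ and $\langle U,Y\rangle=0$, we get
\[
    U=\{v\in Z^\perp\mid\langle v,Y\rangle=0\}.
\]
If $\eps=1$, then $\omega$ is alternating and we apply it to $Z\subset I_s$. As $Y^\perp=U^\perp+I_s$ and $\omega(U^\perp,Z)=0$, we get
\[
    U^\perp=\{v\in Y^\perp\mid\omega(v,Z)=0\}.\qedhere
\]
\end{proof}

The fibration in the next lemma appears in \cite[Lemmas~4.1 and~4.2]{WW26}. We reprove it and show that it is trivial.

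\begin{lemma}\label{lem.product}
Let $0=E_0\subset E_1\subset\dots\subset E_t$ be nondegenerate subspaces for a symmetric ($\eta=1$) or alternating ($\eta=-1$) form. The reduced variety $\bW_t$ of subspaces of $E_t$ that meet every $E_j$ in a maximal isotropic subspace of $E_j$ is isomorphic to
\[
    \prod_{j=1}^t\Gamma_\eta\big(\dim (E_j/E_{j-1})+\delta_j\big),
\]
where $\delta_j\in\{0,1\}$ is the parity of $\dim E_{j-1}$.
\end{lemma}
\begin{proof}
Write $E_t$ as an orthogonal sum $E_{t-1}\oplus M$. For $L\in\bW_{t-1}$, let $L^\circ$ be its orthogonal in $E_{t-1}$. The spaces $L^\circ/L$ form a bundle $Q$ of rank $\delta_t$ on $\bW_{t-1}$, with a nondegenerate form. Intersection with $E_{t-1}$ identifies $\bW_t$ with the bundle of maximal isotropic subspaces of $Q\oplus M$ over $\bW_{t-1}$. By induction, it suffices to trivialize $Q$ together with its form when $\delta_t=1$.

Since $E_{t-1}/L^\circ\cong L^*$, taking determinants gives $Q\cong\det E_{t-1}$. So $Q$ has a nowhere vanishing section. Its square length is nowhere zero, and it is locally constant because $\bW_{t-1}$ is projective. We rescale the section on each component to have square length one.
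\end{proof}

For a part $d>0$ of $\bd$, let $n_d$ be its multiplicity. If $d$ is odd, let $\delta_d\in\{0,1\}$ be the parity of the number of odd parts smaller than $d$. If $d$ is even, let $\delta_d$ be the parity of the number of even parts larger than $d$. Both counts are with multiplicity.

\begin{theorem}\label{thm.main}
Let $P$ be a pseudo-polarization of $\bO_e$, of type $(\bp;q)$. Then some $s\geq0$ satisfies \eqref{eq.s}, and for any such $s$,
\begin{equation}\label{eq.main}
    \mu_P^{-1}(e)^{\red}\ \cong\prod_{d\text{ odd},\ d<2s}\Gamma_{\eps}(n_d+\delta_d)\ \times\prod_{d\text{ even},\ d>2s}\Gamma_{-\eps}(n_d+\delta_d),
\end{equation}
where $d$ runs over the distinct parts of $\bd$. When $(\eps,q)=(1,0)$, the factor of the largest odd part, if there is one, is to be replaced by one of its two components, that is, by $\Gamma_1(n_d+\delta_d-1)$.
\end{theorem}
\begin{proof}
The integer $s$ exists by Proposition~\ref{prop.levi}. The $\mathfrak{sl}_2$-isotypic components of $V$ are mutually orthogonal. In the component made of the strings of length $d$, let $M_d$ be the space of weight $0$ if $d$ is odd, and of weight $-1$ if $d$ is even. It has dimension $n_d$, and it is nondegenerate for $\form$ in the first case and for $\omega$ in the second. We have orthogonal decompositions
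\[
    K_i\cap V_0=\bigoplus_{d\text{ odd},\ d<2i}M_d,\qquad I_i\cap V_{-1}=\bigoplus_{d\text{ even},\ d>2i}M_d .
\]
So Lemma~\ref{lem.product} identifies $\bW$ and $\bW'$ with the two products in \eqref{eq.main}. By Lemma~\ref{lem.forget} and Proposition~\ref{prop.X}, we have a bijective morphism $\bF\to\bX\cong\bW\times\bW'$ of reduced complex projective varieties. Its target is smooth, so it is an isomorphism by Zariski's main theorem. This proves the theorem unless $(\eps,q)=(1,0)$.

In that case every $U\in\bX$ equals $U^\perp$. So $W'=0$ and $U=W\oplus V_{>0}$, with $W$ Lagrangian in $V_0=K_s\cap V_0$. If $V_0=0$, then $\bF$ is a point, and so is the nonempty fiber. Otherwise the factor of the largest odd part has two components. When the other coordinates are fixed, these send $U$ to different components of $\Gamma_1(N)$, by the parity criterion of Section~\ref{sec.prelim}. Thus, over each component of the product of the other factors, exactly one of the two lies in $\mu_P^{-1}(e)$.
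\end{proof}

Every factor is smooth and of pure dimension, so Theorem~\ref{thm.intro} follows.

\begin{remark}
The explicit descriptions in \cite[Theorems~4.3--4.5]{WW26} separate the first $q$ parts of $\bd$ from the others, whereas we separate the parts larger than $2s$. By \eqref{eq.s}, the two rules place at most one part $d$ differently. If the $q$-th and $(q+1)$-st parts are unequal, such a part has $n_d=1$, and $\delta_d=0$ because $N-q$ is even, so its factor is a point.

If they are equal, the distinction can matter. Take $\bd=[2,2,1]$ in $\mathfrak{so}_5$, and let $P$ be the stabilizer of an isotropic plane. This is a pseudo-polarization with $\bd_P=[3,1,1]$ and $q=s=1$. The only isotropic plane in $\ker e$ is $\im e$, so the fiber is a point, in agreement with \eqref{eq.main}. Assigning the part $2$ to the first group with its full multiplicity would give $\IG(1,2)=\mathbb{P}^1$.
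\end{remark}

\section{E-polynomials and the seesaw identity}\label{sec.duality}

Let $\bO_B\subset\mathfrak{so}_{2n+1}$ and $\bO_C\subset\mathfrak{sp}_{2n}$ be Springer dual special orbits, with partitions $\bd_B$ and $\bd_C$. List the odd parts of $\bd_B$ as $o_1\ge\dots\ge o_{2t+1}$, and call a pair $(o_{2j-1},o_{2j})$ \emph{strict} if its entries differ. We use the following known descriptions, which are also the input of \cite[\S~5]{WW26}; see \cite[\S\S~2.1--2.2 and Proposition~2.7]{FRW24} and \cite[Lemma~2.24]{WWW24}.
\begin{itemize}
\item Each even part of $\bd_B$ lies between the entries of a strict pair or below $o_{2t+1}$.
\item One obtains $\bd_C$ by replacing each strict pair by $(o_{2j-1}-1,o_{2j}+1)$ and $o_{2t+1}$ by $o_{2t+1}-1$.
\item Lusztig's canonical quotients $\bar A(\bO_B)$ and $\bar A(\bO_C)$ have order $2^z$, where $z$ is the number of strict pairs.
\end{itemize}

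\begin{corollary}[{\cite[Theorem~1.3]{WW26}}]
Let $P_B$ and $P_C$ be pseudo-polarizations of $\bO_B$ and $\bO_C$, of Langlands dual types $(\bp;2l+1)$ and $(\bp;2l)$. For $e_B\in\bO_B$ and $e_C\in\bO_C$, all connected components of $\mu_{P_B}^{-1}(e_B)^{\red}$ and $\mu_{P_C}^{-1}(e_C)^{\red}$ have the same $E$-polynomial. The product of the two numbers of components is $\#\bar A(\bO_B)=\#\bar A(\bO_C)$.
\end{corollary}
\begin{proof}
In both types, \eqref{eq.s} asks that $2l$ or $2l+1$ parts exceed $2s$. Choose such an $s$ for $\bd_B$. On passing to $\bd_C$, this count changes only if a part $o_{2j-1}=2s+1$ is lowered. In that case the count was odd and drops by one. So the same $s$ serves for $\bd_C$, and we compare the factors of \eqref{eq.main}. Put $\theta(o)=1$ if $o$ is the smaller entry of a strict pair, and $\theta(o)=0$ otherwise.

Let $d<2s$ be an odd part of $\bd_B$, and let $2r\ge0$ be its multiplicity in $\bd_C$. One copy of $d$ is raised exactly when $\theta(d)=1$, and one is lowered exactly when $\delta_d=0$ in $\bd_B$. So the factors are $\Gamma_1(2r+1+\theta(d))$ in type B and $\Gamma_{-1}(2r)$ in type C.

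Let $d>2s$ be an even part of $\bd_C$, and let $2r\ge0$ be its multiplicity in $\bd_B$. It lies between the entries of a strict pair or below $o_{2t+1}$. Hence one copy of $d$ comes from $d+1$ exactly when $\delta_d=0$ in $\bd_C$, and one comes from $d-1$ exactly when $\theta(d-1)=1$. So the factors are $\Gamma_{-1}(2r)$ in type B and $\Gamma_1(2r+1+\theta(d-1))$ in type C.

These are all the factors. By the Schubert decomposition, $\Gamma_{-1}(2r)$, $\Gamma_1(2r+1)$, and each component of $\Gamma_1(2r+2)$ have $E$-polynomial $\prod_{j=1}^r(1+(uv)^j)$. This proves the first assertion. Each strict pair accounts for exactly one factor with two components: in type B if $o_{2j}<2s$, and in type C otherwise. All other factors are connected, so the product of the numbers of components is $2^z$.
\end{proof}

\begin{thebibliography}{WWW24}

\bibitem[CM93]{CM93}
D.~H. Collingwood and W.~M. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, New York, 1993.

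\bibitem[FRW24]{FRW24}
B.~Fu, Y.~Ruan, and Y.~Wen, \emph{Mirror symmetry for special nilpotent orbit closures}, arXiv:2207.10533.

\bibitem[He78]{He78}
W.~H. Hesselink, \emph{Polarizations in the classical groups}, Math. Z. \textbf{160} (1978), 217--234.

\bibitem[KP82]{KP82}
H.~Kraft and C.~Procesi, \emph{On the geometry of conjugacy classes in classical groups}, Comment. Math. Helv. \textbf{57} (1982), 539--602.

\bibitem[Li20]{Li20}
Y.~Li, \emph{Spaltenstein varieties of pure dimension}, Proc. Amer. Math. Soc. \textbf{148} (2020); arXiv:1901.00385.

\bibitem[Spa82]{Spa82}
N.~Spaltenstein, \emph{Classes unipotentes et sous-groupes de Borel}, Lecture Notes in Math. 946, Springer, 1982.

\bibitem[SS70]{SS70}
T.~A. Springer and R.~Steinberg, \emph{Conjugacy classes}, in: Seminar on algebraic groups and related finite groups, Lecture Notes in Math. 131, Springer, 1970.

\bibitem[WWW24]{WWW24}
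B.~Wang, X.~Wen, and Y.~Wen, \emph{Springer correspondence and mirror symmetries for parabolic Hitchin systems}, arXiv:2403.07552.

\bibitem[WW26]{WW26}
X.~Wen and Y.~Wen, \emph{Spaltenstein varieties associated with pseudo-polarizations}, arXiv:2602.08637.

\end{thebibliography}

\end{document}
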